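\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dinv}{\mathfrak{d}_D^{-1}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\kr}[2]{\left(\frac{#1}{#2}\right)}
\renewcommand{\Re}{\mathrm{Re}}

\begin{document}
\title{Twisted traces on hyperbolic $3$-space without Gauss sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

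\begin{abstract}
Herrero, Imamo\=glu, von Pippich and Schwagenscheidt expressed the twisted traces of harmonic Niebur Poincar\'e series on hyperbolic $3$-space through the Fourier coefficients of the modular functions $j_n$. We give a short and complete proof of their formula for all imaginary quadratic fields. We recover the twisting function from the number of solutions of a norm congruence, after which the formula follows from orthogonality of additive characters. No Gauss sum is evaluated, and even discriminants need no separate treatment.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Zagier \cite{zagiertraces} showed that the traces of singular moduli are the Fourier coefficients of a modular form of weight $3/2$. On hyperbolic $3$-space the role of the CM points is played by the points attached to positive definite binary hermitian forms. Sums of Niebur Poincar\'e series over these points were studied by Mizuno and, with a twist, by Kumar; see the account in \cite[Section~1]{hips}. Herrero, Imamo\=glu, von Pippich and Schwagenscheidt \cite{hips} found that in the harmonic case the twisted sums are integers, given by coefficients of modular functions for $\PSL_2(\Z)$. The aim of this note is a simpler proof of their result.

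We keep the notation of \cite{hips}. Fix a fundamental discriminant $D<0$ and an integer $m\geq 1$. Let $\OO_D$ and $\dinv=\frac{1}{\sqrt{D}}\OO_D$ be the ring of integers and the inverse different of $\Q(\sqrt{D})$, let $\Gamma=\PSL_2(\OO_D)$, and let $\Gamma_\infty\subset\Gamma$ be the group of translations by $\OO_D$. We write points of $\HH^3$ as $P=z(P)+r(P)j$ with $z(P)\in\C$ and $r(P)>0$, and we put $e(x)=e^{2\pi i x}$ and $\tr(z)=z+\overline{z}$. The Niebur Poincar\'e series of index $\nu\in\dinv\setminus\{0\}$ is
\[
F_\nu(P,s)=2\pi|\nu|\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}r(\gamma P)\,I_s\big(4\pi|\nu|r(\gamma P)\big)\,e\big(\tr(\nu z(\gamma P))\big).
\]
It converges absolutely for $\Re(s)>1$. By \cite[Proposition~4.4]{hipt} it continues holomorphically to a neighbourhood of $s=1$, and one sets $J_\nu(P)=F_\nu(P,1)$.

Let $L^+_{|D|m}$ be the set of matrices $X=[a,b,c]=\left(\begin{smallmatrix}a&b\\ \overline{b}&c\end{smallmatrix}\right)$ with $a,c\in\N$, $b\in\OO_D$ and $ac-|b|^2=|D|m$. It consists of finitely many orbits under the action $X\mapsto\gamma X\overline{\gamma}^t$ of $\Gamma$, and the map
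\[
X\mapsto P_X=\frac{b}{c}+\frac{\sqrt{|D|m}}{c}\,j
\]
is $\Gamma$-equivariant. In terms of the factorization $D=\prod_{p\mid D}p^*$ into prime discriminants, the \emph{twisting function} is
\[
\chi_D(X)=\prod_{p\mid D}\chi_{p^*}(X),\qquad
\chi_{p^*}([a,b,c])=\begin{cases}\kr{p^*}{c},&\text{if }p\nmid c,\\[3pt] \kr{p^*}{a},&\text{if }p\mid c.\end{cases}
\]
In particular, $\chi_{p^*}(X)=0$ if $p$ divides both $a$ and $c$. The twisting function is $\Gamma$-invariant (see Remark~\ref{rmk invariance}). The \emph{twisted trace} of a $\Gamma$-invariant function $f$ is
\[
\tr_{m,D}(f)=\sum_{X\in\Gamma\backslash L^+_{|D|m}}\frac{\chi_D(X)}{|\Gamma_X|}f(P_X),
\]
with $\Gamma_X$ the stabilizer of $X$. Finally, let $j_n=q^{-n}+\sum_{\ell\geq1}c_n(\ell)q^\ell$ be the unique weakly holomorphic modular function for $\PSL_2(\Z)$ with an expansion of this shape. The result to be proved is the following.

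\begin{theorem}[{\cite[Theorem~1.3]{hips}}]\label{thm traces}
For every nonzero $\nu\in\dinv$,
\[
\tr_{m,D}(J_\nu)=m\sum_{d\mid\nu}\kr{D}{d}d\;c_{|D||\nu|^2/d^2}(m),
\]
the sum being taken over the $d\in\N$ with $\nu/d\in\dinv$.
\end{theorem}

In \cite{hips} the trace is unfolded and compared with the expansion of $c_n(m)$ in Kloosterman sums. We retain these two formal steps. The difficulty lies in the identity of exponential sums that connects them, \cite[Lemma~3.1]{hips}. Its proof is left to the reader there, with references to Zagier \cite[Section~4]{zagierdn} and to Bruinier and Yang \cite[Lemma~4.3]{by}, who treat positive prime discriminants. That method takes a finite Fourier transform in $m$, completes squares, and inserts the explicit values of the Gauss sums of the quadratic character and of the norm form. To cover all $D$ in this way, one has to extend the computation to moduli sharing only some of their primes with $D$, and to the Gauss sums at a ramified prime~$2$.

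We replace this computation by a formula for the twisting function itself, in which neither $\nu$ nor a Kloosterman sum occurs. For $b\in\OO_D$ and $c\in\N$ we put
\[
w_b(c)=\begin{cases}\chi_D([a,b,c]),&\text{if }|b|^2+|D|m=ac\text{ with }a\in\N,\\ 0,&\text{if }c\nmid|b|^2+|D|m.\end{cases}
\]
On the lattice $\dinv$ we consider the integral quadratic polynomial
\[
f_b(\lambda)=|D||\lambda|^2-\tr(\lambda b)-m
\]
and the terms of its singular series,
\begin{equation}\label{eq A}
A_b(k)=\frac{1}{k^2}\sum_{h\in(\Z/k\Z)^\times}\ \sum_{\lambda\in\dinv/k\dinv}e\left(\frac{hf_b(\lambda)}{k}\right).
\end{equation}

\begin{theorem}\label{thm twist}
For all $b\in\OO_D$ and $c\in\N$,
\[
w_b(c)=\sum_{dk=c}\kr{D}{d}\frac{A_b(k)}{d}.
\]
\end{theorem}

Both sides are multiplicative in $c$, and at prime powers the formula only requires knowing which $p$-adic numbers are norms. Since $f_b(\lambda)$ has degree one in $b$, the sum over $b$ in the unfolded trace then becomes the sum of an additive character over a finite group. This gives Theorem~\ref{thm traces} in a few lines.

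\begin{example}
Take $D=-4$, $m=1$ and $b=1+i$, so that $w_b(2)=\kr{-4}{3}=-1$. For $\lambda=(u+iv)/2$ with $u,v\in\Z$ the number $f_b(\lambda)=u^2-u+v^2+v-1$ is odd. Hence $A_b(2)=-1$, as Theorem~\ref{thm twist} predicts.
\end{example}

\begin{remark}
The idea of solving such an identity for the twisting character comes from the theory of binary quadratic forms, see Kohnen \cite[Proposition~5]{kohnen} and Gross, Kohnen and Zagier \cite[Section~I.2]{gkz}. The closest argument known to us is that of Andersen, Anderson and Woodall \cite[Section~4]{aaw} for lattices of odd rank. They also obtain multiplicativity by counting solutions of a congruence, and then identify the character by evaluating Gauss sums. Solution counts for norm congruences are classical as well, and Lemma~\ref{lemma norms} below is standard. Our contribution is to use them in place of the Gauss sums.
\end{remark}

Sections~\ref{sec jn} and~\ref{sec norms} contain the classical facts that we need about $j_n$ and about local norms. We prove Theorem~\ref{thm twist} in Section~\ref{sec twist} and deduce Theorem~\ref{thm traces} in Section~\ref{sec traces}.

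\section{Fourier coefficients of $j_n$}\label{sec jn}

Write $h'$ for the inverse of $h$ modulo $k$, and for $n\in\N$ put
\[
S(-m,n;k)=\sum_{h\in(\Z/k\Z)^\times}e\left(\frac{nh'-mh}{k}\right),\qquad
Z_n(s)=2\pi\sqrt{mn}\sum_{k=1}^\infty\frac{S(-m,n;k)}{k}\,I_s\left(\frac{4\pi\sqrt{mn}}{k}\right).
\]
By Weil's bound $S(-m,n;k)\ll_{m,\varepsilon}k^{1/2+\varepsilon}$ and the estimate $I_s(x)\ll x^{\Re(s)}$ as $x\to0$, the function $Z_n(s)$ is holomorphic for $\Re(s)>1/2$. The Petersson--Rademacher formula for the coefficients of $j_n$ states that
\begin{equation}\label{eq rademacher}
Z_n(1)=m\,c_n(m),
\end{equation}
see \cite{niebur} or \cite[Theorems~2.1 and~2.3]{by}.

\section{Local norms}\label{sec norms}

Let $p$ be a prime, let $\OO_p=\OO_D\otimes\Z_p$, and let $N(x)=x\overline{x}$ be the norm from $\OO_p$ to $\Z_p$. We give both rings the Haar measure of total mass $1$.

If $p\nmid D$, then $N(\OO_p^\times)=\Z_p^\times$. If $p\mid D$, then the nonzero norms from $\Q_p(\sqrt{D})$ form the kernel of the Hilbert symbol $\psi=(D,\,\cdot\,)_p$. This quadratic character of $\Q_p^\times$ is given by
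\begin{equation}\label{eq psi}
\psi(p^\alpha a)=\kr{D/p^*}{p}^{\alpha}\kr{p^*}{a}\qquad(\alpha\in\Z,\ a\in\Z_p^\times),
\end{equation}
see \cite[Chapter~III, Proposition~1 and Theorem~1]{serre}. Here $\kr{p^*}{\cdot}$ is a primitive Dirichlet character modulo $|p^*|$, and $p^*\Z_p=D\Z_p$.

\begin{lemma}\label{lemma norms}
The image under $N$ of the Haar measure of $\OO_p$ is $\rho(u)\,du$, where
\[
\rho(u)=\begin{cases}\displaystyle\left(1-\kr{D}{p}\frac1p\right)\sum_{\ell=0}^{\ord_p(u)}\kr{D}{p}^{\ell},&\text{if }p\nmid D,\\[12pt] 1+\psi(u),&\text{if }p\mid D.\end{cases}
\]
\end{lemma}

\begin{proof}
The elements of norm $0$ form a null set. The set $N^{-1}(p^\alpha\Z_p^\times)$ is a disjoint union of cosets $x\OO_p^\times$, one for each of the $\sum_{\ell=0}^\alpha\big(\frac{D}{p^\ell}\big)$ ideals of norm $p^\alpha$. Each coset has volume $p^{-\alpha}\big(1-\frac1p\big)\big(1-\big(\frac{D}{p}\big)\frac1p\big)$. Being multiplicative, $N$ spreads this volume uniformly over $N(x\OO_p^\times)$. For $p\nmid D$ this image is all of $p^\alpha\Z_p^\times$, which has volume $p^{-\alpha}\big(1-\frac1p\big)$. For $p\mid D$ it is the half of $p^\alpha\Z_p^\times$ on which $\psi=1$.
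\end{proof}

\begin{remark}\label{rmk invariance}
For completeness we verify the $\Gamma$-invariance of $\chi_D$, which the definition of the trace presupposes. Let $p\mid D$, and put $X[v]=vX\overline{v}^t$ for row vectors $v\in\OO_D^2$. Then
\[
X[v_1]X[v_2]=|v_1X\overline{v}_2^t|^2+|D|m\,|\det(v_1,v_2)|^2
\]
is congruent to a norm modulo $D$. By \eqref{eq psi}, the symbol $\big(\frac{p^*}{X[v]}\big)$ is therefore the same for all values $X[v]$ prime to $p$. If $p$ divides $a$ and $c$, there are no such values, since $b$ then lies in the prime ideal above $p$. Thus $\chi_{p^*}(X)$ depends only on the set of values of $X$, and this set is $\Gamma$-invariant.
\end{remark}

\section{The twisting function - Proof of Theorem~\ref{thm twist}}\label{sec twist}

We fix $b$, omit it from the notation, and put $t=|b|^2+|D|m$. Sorting the fractions $h/c$ by their reduced denominators, we find
\[
\delta(c):=\sum_{k\mid c}A(k)=\frac{1}{c^2}\sum_{h\,(c)}\sum_{\lambda\,(c)}e\left(\frac{hf(\lambda)}{c}\right)=\frac1c\,\#\{\lambda\in\dinv/c\dinv\,:\,c\mid f(\lambda)\}.
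\]
By the Chinese remainder theorem $\delta$ is multiplicative. Hence so are $A$ and the right-hand side of the theorem.

The function $w$ is multiplicative too. Indeed, for coprime $c_1,c_2$ both $w(c_1c_2)$ and $w(c_1)w(c_2)$ vanish unless $t=ac_1c_2$ with $a\in\N$. In that case let $p\mid D$, and assume by symmetry that $p\nmid c_2$. The definition of $\chi_{p^*}$ gives
\[
\chi_{p^*}([a,b,c_1c_2])=\chi_{p^*}([ac_2,b,c_1])\kr{p^*}{c_2}=\chi_{p^*}([ac_2,b,c_1])\,\chi_{p^*}([ac_1,b,c_2]).
\]

It remains to treat the powers of a prime $p$. With $y=\big(\frac{D}{p}\big)\frac1p$, the assertion is that $A(p^r)=w(p^r)-y\,w(p^{r-1})$ for all $r\geq1$, or equivalently that
\begin{equation}\label{eq goal}
\delta(p^r)=w(p^r)+(1-y)\sum_{\ell=0}^{r-1}w(p^\ell)\qquad(r\geq 0).
\end{equation}
As $\lambda$ runs through $\dinv\otimes\Z_p$, the element $x=b-|D|\overline{\lambda}$ runs through the coset $B=b+\sqrt{D}\,\OO_p$, and $N(x)-t=|D|f(\lambda)$. Therefore
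\begin{equation}\label{eq volume}
\delta(p^r)=p^r\,\frac{\vol(V_r\cap B)}{\vol(B)},\qquad\text{where }V_r=N^{-1}(t+Dp^r\Z_p).
\end{equation}
Note that $V_0$ contains $B$ and every $V_r$.

\subsection*{The case $p\nmid D$}
Here $B=\OO_p$, so $\delta(p^r)$ is the mean value of $\rho$ on $t+p^r\Z_p$. Let $g_\ell$ be $\big(\frac{D}{p}\big)^\ell$ times the characteristic function of $p^\ell\Z_p$. Then $w(p^\ell)=g_\ell(t)$ by definition, and $\rho=(1-y)\sum_{\ell\geq0}g_\ell$ by Lemma~\ref{lemma norms}. The mean value of $g_\ell$ on $t+p^r\Z_p$ is $w(p^\ell)$ for $\ell<r$, and $y^{\ell-r}w(p^r)$ for $\ell\geq r$. Summing over $\ell$ gives \eqref{eq goal}.

\subsection*{The case $p\mid D$}
Here $y=0$. Put $\alpha=\ord_p(t)$. For $\ell\geq1$, the definition of $\chi_D$ and \eqref{eq psi} show that $w(p^\ell)=\psi(t)$ if $\ell=\alpha$, and $w(p^\ell)=0$ otherwise. So \eqref{eq goal} reads
\begin{equation}\label{eq goal ramified}
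\delta(p^r)=\begin{cases}1+\psi(t),&\text{if }r\geq\alpha\geq1,\\ 1,&\text{otherwise}.\end{cases}
\end{equation}

If $r\geq\alpha$, the ball $t+Dp^r\Z_p$ lies in $t(1+D\Z_p)$, where $\psi$ is constant. If $r<\alpha$, the ball is stable under multiplication by all units congruent to $1$ modulo $(D/p)\Z_p$. By primitivity $\psi$ takes the value $-1$ at one of these units, so its mean value on the ball is $0$. Since $\vol(B)=\vol(D\Z_p)$, Lemma~\ref{lemma norms} yields
\begin{equation}\label{eq Vr}
p^r\,\frac{\vol(V_r)}{\vol(B)}=\begin{cases}1+\psi(t),&\text{if }r\geq\alpha,\\ 1,&\text{if }r<\alpha.\end{cases}
\end{equation}

Suppose that $\alpha\geq1$. Taking $r=0$ in \eqref{eq Vr}, we see that $B$ has full measure in $V_0$. Hence $\vol(V_r\cap B)=\vol(V_r)$ for all $r$, and \eqref{eq volume} and \eqref{eq Vr} give \eqref{eq goal ramified}.

Suppose that $\alpha=0$. Then $b\in\OO_p^\times$ and $\psi(t)=\psi(N(b))=1$, so the right-hand side of \eqref{eq Vr} is $2$ for all $r\geq 0$. Let $\varpi$ be a uniformizer of $\OO_p$. The unit $\eta=\overline{\varpi}/\varpi$ has norm $1$, so multiplication by $\eta$ preserves each $V_r$. As $\OO_p=\Z_p[\varpi]$, the element $\overline{\varpi}-\varpi=(\eta-1)\varpi$ generates the different $\sqrt{D}\,\OO_p$, and thus $\eta\not\equiv1\pmod{\sqrt{D}}$. The cosets $B$ and $\eta B$ are therefore disjoint, and together they have full measure in $V_0$. It follows that $\vol(V_r\cap B)=\frac12\vol(V_r)$, that is, $\delta(p^r)=1$. This proves \eqref{eq goal ramified}, and with it Theorem~\ref{thm twist}. \qed

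\section{Evaluation of the twisted traces - Proof of Theorem~\ref{thm traces}}\label{sec traces}

Put $n=|D||\nu|^2$ and let $\Re(s)>1$. The translation by $\beta\in\OO_D$ fixes the entry $c$ of $[a,b,c]$ and replaces $b$ by $b+c\beta$. So $\Gamma_\infty$ acts freely on $L^+_{|D|m}$, and its orbits correspond to the pairs $(c,\,b\bmod c)$ with $c\mid|b|^2+|D|m$. Combining the sums over $\Gamma\backslash L^+_{|D|m}$ and $\Gamma_\infty\backslash\Gamma$ into one sum over $\Gamma_\infty\backslash L^+_{|D|m}$, we obtain
\begin{equation}\label{eq unfolded}
\tr_{m,D}(F_\nu(\,\cdot\,,s))=2\pi\sqrt{mn}\sum_{c=1}^\infty\frac1c\,I_s\left(\frac{4\pi\sqrt{mn}}{c}\right)\sum_{b\in\OO_D/c\OO_D}w_b(c)\,e\left(\frac{\tr(\nu b)}{c}\right).
\end{equation}
By Theorem~\ref{thm twist} and \eqref{eq A}, the inner sum equals
\[
\sum_{dk=c}\kr{D}{d}\frac{1}{dk^2}\sum_{h\in(\Z/k\Z)^\times}\ \sum_{\lambda\in\dinv/k\dinv}e\left(\frac{h(|D||\lambda|^2-m)}{k}\right)\sum_{b\in\OO_D/c\OO_D}e\left(\frac{\tr((\nu-dh\lambda)b)}{c}\right).
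\]
The last sum is $c^2$ if $\nu-dh\lambda\in c\dinv$, and $0$ otherwise. This condition says that $d\mid\nu$ and $\lambda\equiv h'\nu/d\pmod{k\dinv}$, and then $h|D||\lambda|^2\equiv h'n/d^2\pmod{k}$. The inner sum in \eqref{eq unfolded} is thus
\[
\sum_{\substack{dk=c\\ d\mid\nu}}\kr{D}{d}d\;S(-m,n/d^2;k),
\]
and consequently
\[
\tr_{m,D}(F_\nu(\,\cdot\,,s))=\sum_{d\mid\nu}\kr{D}{d}d\;Z_{n/d^2}(s).
\]
Both sides are finite sums of functions holomorphic at $s=1$. Letting $s\to1$ and applying \eqref{eq rademacher}, we arrive at Theorem~\ref{thm traces}. \qed

\end{document}
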